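\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Lensing Through Strongly Absorbing Dielectric Media in the Schwarzschild Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Light that passes a compact object embedded in a dusty plasma is both deflected and absorbed. The existing light curves for this lens attach an extinction factor to each real ray, which presumes that the absorption is weak. We remove this assumption. Starting from Maxwell's equations in the Schwarzschild spacetime, we obtain the field seen by a distant observer behind a passive halo whose susceptibility falls as $1/r^h$ with $h>1$. We prove that, for every density, non-zero loss and source position, exactly one complex image lies in an explicit sector of the complex plane, and that this image gives the high-frequency field with a controlled relative error. The resulting light curve has no caustics and no exclusion region. Its optical depth is strictly smaller than that of every real ray. It grows as the $2/(h+1)$ power of the density, with a coefficient that we determine. Adding absorption can brighten the source if and only if $h>3$. The real-ray light curves are recovered for weak absorption, and away from caustics we show that they fail once the optical depth reaches the order of $(M\omega)^{2/3}$. We also extend the transmission condition $h>1$ to the full Maxwell equations and to a radially varying collision frequency.
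\end{abstract}

\section{Introduction}
\label{sec:intro}

The matter that surrounds a neutron star or a black hole changes the appearance of any source behind it. When this matter is transparent, its effect is described by the Hamiltonian optics of Synge \cite{synge, perlick}. Deflection by a mass immersed in cold plasma has been worked out on this basis in both the weak \cite{BKT} and strong \cite{feleppa} deflection limits. Collisions and dust make the index of refraction complex. Chen \& Kantowski \cite{chen} included absorption in the optical metric, and Cannizzaro et al. \cite{cannizzaro} studied the quasibound electromagnetic states of a collisional plasma around a black hole.

The closest work to ours is that of Rogers \cite{rogers}, who placed a Drude medium with density $\propto 1/r^h$ in the Schwarzschild spacetime. He found that transmission requires $h>1$. For weak absorption he derived the deflection angle and optical depth, and built light curves by weighting the magnification of each real image with its extinction. For strong absorption he traced rays with a complex radial momentum and a real angular momentum, leaving complex angular momenta for future study. The strongly absorbing lens is not settled by that construction. Its constraint makes the product of the real and imaginary radial momenta proportional to the imaginary susceptibility. The radial velocity then cannot vanish inside the absorber, so a path that obeys the constraint exactly has no point of closest approach.

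A wave treatment avoids this difficulty. Turyshev \& Toth \cite{turyshev} developed a Mie theory for a weak gravitational field with a lossless power-law corona, and corrections to the usual diffraction integral remain under study \cite{bruyere, garoffolo}. Complex rays have a long history in optics \cite{kravtsov}, and Knoll \& Schaeffer \cite{knoll} used complex angular momenta for absorptive nuclear scattering. In lensing by transparent screens they appear as imaginary images \cite{grillo, FPT, jow, shi}. The contribution of a given complex image has a standard form. The hard part is to decide which images contribute, since this is a global property of the phase \cite{jow}. It is usually decided numerically for each choice of parameters, for example by following steepest descent contours \cite{FPT, shi} or the adjacency of saddle points \cite{crew}.

In this work we answer that question analytically for a point mass in an absorbing power-law halo, over the whole range of densities, losses and source positions. The key observation is that passivity makes the imaginary part of the Fermat potential strictly convex along straight lines from the origin of the complex impact parameter plane. This singles out one complex image and supplies a contour through it on which the diffraction integral can be estimated. Our main result is the amplification factor in eq.~\ref{eq:main}, with the optical depth in eq.~\ref{eq:minimax}. It holds for every passive material, and for a class of halos in which dust and plasma follow different power-laws. We are not aware of an earlier solution of this problem.

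We set out the wave equations in Section \ref{sec:theory} and find the condition for transmission in Section \ref{sec:trans}. In Section \ref{sec:integral} we derive the diffraction integral from Maxwell's equations, and in Section \ref{sec:strong} we evaluate it for arbitrary absorption. The consequences for the optical depth are given in Section \ref{sec:depth}. We recover the real-ray theory and find its range of validity in Section \ref{sec:weak}. We discuss the limits of our results in Section \ref{sec:disc} and summarize them in Section \ref{sec:conc}.

\section{Theory}
\label{sec:theory}

We use the signature $(-,+,+,+)$ and units with $G=c=1$. Fields vary as $e^{-i\omega t}$, where $\omega>0$ is the frequency at infinity. The line element is
\begin{equation}
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad A=1-\frac{2M}{r},
\end{equation}
and the tortoise coordinate is $r_*=r+2M\ln(r/2M-1)$. The medium is static, spherically symmetric and non-magnetic. Its index of refraction, evaluated at the local frequency $\omega/\sqrt{A}$, is
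\begin{equation}
N^2(r)=1+\chi,\qquad \chi=\chi_\mathcal{R}+i\chi_\mathcal{I}.
\end{equation}
We call the medium passive when $\chi_\mathcal{I}\ge0$. The Drude medium of \cite{rogers}, with plasma frequency $\omega_p$ and collision frequency $\omega_d$, has
\begin{equation}
\chi=-\frac{A\,\omega_p^2}{\omega(\omega+i\omega_d\sqrt{A})},\qquad \omega_p^2=K_p\left(\frac{R}{r}\right)^h .
\label{eq:drude}
\end{equation}

Maxwell's equations are conformally invariant, so we may divide the metric by $A$ and separate them as in Mie theory \cite{bohren}. For each multipole $\ell\ge1$ this gives
\begin{equation}
\sigma\frac{d}{dr_*}\left(\frac1\sigma\frac{d\psi}{dr_*}\right)+\left(\omega^2N^2-V_\ell\right)\psi=0,\qquad V_\ell=A\frac{\ell(\ell+1)}{r^2},
\label{eq:mode}
\end{equation}
with $\sigma=1$ for transverse electric (TE) modes and $\sigma=N^2$ for transverse magnetic (TM) modes. The outward energy flux is proportional to $\mathcal{J}=\im(\bar\psi\,\sigma^{-1}d\psi/dr_*)$, where the bar denotes complex conjugation. From eq.~\ref{eq:mode},
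\begin{equation}
\frac{d\mathcal{J}}{dr_*}=
\begin{cases}
-\omega^2\chi_\mathcal{I}|\psi|^2 & \text{(TE)},\\[2pt]
-\chi_\mathcal{I}|N|^{-4}\left(|d\psi/dr_*|^2+V_\ell|\psi|^2\right) & \text{(TM)}.
\end{cases}
\label{eq:flux}
\end{equation}
We call a central region passive if $\mathcal{J}\le0$ on its boundary for every mode. A horizon is passive, as is a reflecting or absorbing stellar surface, and each remains so when surrounded by passive matter.

We will use two classical error bounds for equations on a real interval \cite[Chs.~6 and 11]{olver}. The first is the Liouville-Green approximation. If $k\ne0$ and $\im k$ does not change sign, then $u''+(k^2+g)u=0$ has solutions
\begin{equation}
u_\pm=k^{-1/2}\exp\left(\pm i\int k\right)[1+O(\mathcal{V})],\qquad
\mathcal{V}=\int\left|k^{-1/2}(k^{-1/2})''+\frac{g}{k}\right|,
\label{eq:LG}
\end{equation}
when $\mathcal{V}$ is small, with a corresponding estimate for $u_\pm'$. The second concerns $u''+(\lambda^2f+g)u=0$, where $f$ is smooth and real with one simple zero and $g$ may be complex. This equation has solutions approximated by the Airy functions $\mathrm{Ai}$ and $\mathrm{Bi}$. Relative to the envelopes of these functions, the errors in the solutions and their derivatives are of order
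\begin{equation}
\frac1\lambda\left(1+\int|g|\,|f|^{-1/2}\right)
\label{eq:airy}
\end{equation}
whenever this quantity is small.

\section{Transmission in the Schwarzschild Spacetime}
\label{sec:trans}

Let us first ask when any radiation reaches infinity. Suppose that the medium is passive, that $\chi\to0$ at large $r$, and that the first two derivatives of $\chi$ are integrable there. The substitution $\psi=\sigma^{1/2}u$ puts eq.~\ref{eq:mode} in Liouville-Green form with $k=\omega N$ and an integrable remainder $g$. Since $\im N\ge0$, eq.~\ref{eq:LG} applies beyond any large radius, with $\mathcal{V}\to0$ as that radius grows. The outgoing solution is therefore
\begin{equation}
\psi=[1+o(1)]\exp\left(i\omega\int N\,dr_*\right),\qquad \frac{d\psi}{dr_*}=[i\omega+o(1)]\psi,
\end{equation}
and its flux is
\begin{equation}
\mathcal{J}=[\omega+o(1)]\exp\left(-2\omega\int\im N\,dr_*\right).
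\end{equation}
We have $\chi_\mathcal{I}=2\re N\im N$ and $\re N\to1$. Thus, at every frequency and for every multipole and polarization, an outgoing wave carries energy to infinity if and only if $\int^\infty\chi_\mathcal{I}\,dr$ converges.

For the Drude medium with $h>0$ we may now allow the collision frequency to vary as $\omega_d^2\propto r^{-h_d}$ with $h_d\ge0$, a profile proposed in \cite{rogers}. Then $\chi_\mathcal{I}$ is asymptotically proportional to $r^{-h-h_d/2}$, and transmission occurs exactly when
\begin{equation}
h+\frac{h_d}{2}>1.
\label{eq:transmit}
\end{equation}
For $h_d=0$ this is the condition $h>1$ of \cite{rogers}, now obtained without geometric optics or weak absorption. In the marginal case $h=1$, $h_d=0$, the flux decays as a power of $r$ with exponent $K_pR\,\omega_d/(\omega^2+\omega_d^2)$.

\section{A Diffraction Integral for an Absorbing Halo}
\label{sec:integral}

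Consider a plane wave incident on the compact object, and an observer at radius $r=D$ and angle $\vartheta$ from the forward direction. We define the Einstein scales and the dimensionless frequency and source position,
\begin{equation}
b_E=\sqrt{4MD},\quad \theta_E=\frac{b_E}{D},\quad \ell_E=\omega b_E,\quad w=4M\omega,\quad y=\frac{\vartheta}{\theta_E}.
\end{equation}
These satisfy $\ell_E\theta_E=w$ and $\ell_E^2=w\omega D$. Outside a passive core of radius $o(b_E)$, we take the halo to be a finite sum of power-laws with $h_j>1$,
\begin{equation}
\chi=-\theta_E\sum_j\frac{a_j}{C_{h_j}}\left(\frac{b_E}{r}\right)^{h_j}\left[1+O\!\left(\frac Mr\right)\right],\qquad
C_h=\frac{\sqrt\pi\,\Gamma\left(\frac{h+1}{2}\right)}{\Gamma\left(\frac h2\right)}.
\label{eq:halo}
\end{equation}
The remainder allows for redshift, and we assume that it may be differentiated twice. The amplitudes are written
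\begin{equation}
a_j=|a_j|e^{-i\delta_j}\ne0,\qquad 0\le\delta_j<\pi,
\end{equation}
and at least one loss angle $\delta_j$ is positive. The Drude medium of eq.~\ref{eq:drude} with constant $\omega_d$ has a single term,
\begin{equation}
a=\frac{C_hK_pR^h}{\theta_Eb_E^h}\,\frac{1}{\omega(\omega+i\omega_d)},\qquad \delta=\arctan\frac{\omega_d}{\omega}.
\label{eq:aDrude}
\end{equation}
The first factor is $(\theta_D/\theta_E)^{h+1}$ in terms of the Drude scale $\theta_D$ of \cite{rogers}. Dust with a positive real susceptibility has $\delta>\pi/2$.

We now take the limit of a distant observer, $D\to\infty$, with $M$, $\omega$, $y$ and the $a_j$ held fixed. No smallness of the $a_j$ is assumed. The medium may be overdense and opaque near the compact object.

\subsection{Scattering of the Partial Waves}

Let $\psi_\pm$ be the solutions of eq.~\ref{eq:mode} that behave as $e^{\pm i\omega r_*}$ at infinity. The physical solution is $\psi_-+(-1)^{\ell+1}S_\ell\psi_+$. Passivity and eq.~\ref{eq:flux} give $|S_\ell|\le1$. We put
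\begin{equation}
\lambda=\ell+\tfrac12,\qquad x=\frac{\lambda}{\ell_E},\qquad z=\frac{\omega r}{\lambda},\qquad u=\left(\frac A\sigma\right)^{1/2}\psi,
\end{equation}
and keep $x$ in a compact subset of $(0,\infty)$, so that $\lambda\to\infty$. For $z\ge1/4$ both polarizations obey
\begin{equation}
\frac{d^2u}{dz^2}+\left[\lambda^2p^2+\lambda q+O(z^{-2})\right]u=0,\qquad p^2=1-\frac{1}{z^2},
\label{eq:scaled}
\end{equation}
with
\begin{equation}
q=\frac wz-\frac{w}{2z^3}-w\sum_j\frac{a_j}{C_{h_j}}x^{1-h_j}z^{-h_j}.
\end{equation}
Fix a small $\eta>0$. Where $|z-1|\ge\eta$, eq.~\ref{eq:LG} applies with $k=\lambda p+q/(2p)$ and $\mathcal{V}=O(1/\lambda)$.

We first show that the core has no influence on these modes. The argument is an adaptation of Weyl's limit-point construction. Inside the centrifugal barrier we write $u=c_ru_r+c_du_d$, where $|u_r|$ and $|u_d|$ are comparable to $e^{-\lambda Q}$ and $e^{\lambda Q}$, with $Q(z)=\int_z^1|p|\,dz$. Suppose that $|c_du_d|\ge2|c_ru_r|$ throughout $1/4\le z\le1/2$. The flux at $z=1/2$ is then at most a constant times $|c_d|^2e^{2\lambda Q(1/2)}$ in magnitude. On this interval $\chi_\mathcal{I}$ is bounded below by a positive multiple of $1/\lambda$. By eq.~\ref{eq:flux}, the power absorbed in $1/4\le z\le1/3$ is therefore at least a constant times $|c_d|^2e^{2\lambda Q(1/3)}$. Since $\mathcal{J}\le0$ at $z=1/4$, all of this power must enter through $z=1/2$. This is impossible for large $\lambda$, because $Q(1/3)>Q(1/2)$. The supposed inequality thus fails at some point, which gives
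\begin{equation}
c_d/c_r=O\!\left(e^{-2\lambda Q(1/2)}\right).
\end{equation}
At $z=1-\eta$ the solution and its derivative consequently agree with those of $c_ru_r$ up to an exponentially small relative error.

Across $|z-1|\le\eta$ we use the Airy approximation with $g=\lambda q+O(1)$. Its error, eq.~\ref{eq:airy}, is $O(\eta^{1/2})+O(1/\lambda)$. The solution that decays into the barrier is the $\mathrm{Ai}$ solution, so for $z\ge1+\eta$ it is proportional to $p^{-1/2}\cos(\Phi-\pi/4)$, with errors of the same order. The phase is
\begin{equation}
\Phi=\lambda\left(\sqrt{z^2-1}-\arccos\frac1z\right)+\int_1^z\frac{q}{2p}\,dz.
\end{equation}
We let $\lambda\to\infty$ and then $\eta\to0$. At large $z$ the first term is $\omega r-\lambda\pi/2+\lambda/(2z)+O(\lambda/z^3)$. The gravitational part of the second term is $(w/2)(\ln2z-1/2)+o(1)$. The halo part follows from
\begin{equation}
\int_1^\infty\frac{z^{1-h}}{\sqrt{z^2-1}}\,dz=\frac{C_h}{h-1}.
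\end{equation}
Reading off the coefficients of $e^{\pm i\omega r_*}$, we find for both polarizations
\begin{equation}
S_\ell=e^{i\gamma}\exp\left[-iw\left(\ln x+\sum_j\frac{a_jx^{1-h_j}}{h_j-1}\right)\right]+o(1),
\label{eq:S}
\end{equation}
where $\gamma=w(\ln\theta_E-1/2)$ is real and independent of $\ell$. The observer is at $z=\ell_E/(wx)\to\infty$, where $\lambda/(2z)=wx^2/2$. The same expansion therefore gives
\begin{equation}
\psi_\pm(D)=e^{\pm i\omega r_*(D)\pm iwx^2/2}[1+o(1)],\qquad \frac{d\psi_\pm}{dr_*}=[\pm i\omega+o(1)]\psi_\pm .
\label{eq:jost}
\end{equation}

\subsection{The Field at the Observer}

We taper the incoming plane wave by multiplying its partial wave amplitudes by a smooth function $W(x)$, which equals one near $x=0$ and vanishes for large $x$. For circular polarization and unit incident amplitude, the outgoing transverse field with the incident helicity is, up to a redshift factor that tends to one \cite{bohren},
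\begin{equation}
E=\frac{1}{2i\omega D}\sum_\ell(2\ell+1)\,W(x)\,\langle S_\ell\psi_+(D)\rangle\,d^\ell_{11}(\vartheta).
\label{eq:mie}
\end{equation}
Here $d^\ell_{11}$ is a Wigner function. The brackets average over the two polarizations, with $\psi_+$ replaced by $(i\omega N^2)^{-1}d\psi_+/dr_*$ for the TM mode.

The Mehler-Heine formula \cite{dlmf} gives $d^\ell_{11}(\vartheta)\to J_0(wxy)$. By eqs.~\ref{eq:S} and \ref{eq:jost}, the terms with $x\ge x_{\min}>0$ form a convergent Riemann sum with step $1/\ell_E$. For the remaining terms we use $|S_\ell|\le1$ and $|d^\ell_{11}|\le1$. The functions $\psi_\pm$ and their derivatives are bounded at $r=D$, since their Volterra equations are controlled by
\begin{equation}
\int_D^\infty\left(\frac{V_\ell}{\omega}+\omega|\chi|\right)dr_*=O(wx^2)+o(1).
\end{equation}
These terms thus contribute $O(x_{\min}^2)$, and we may let $x_{\min}\to0$. The field of reversed helicity contains the difference of the two polarizations and vanishes in the limit. The incoming field vanishes as well, because its Riemann sum carries the alternating sign $(-1)^\ell$.

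Finally we widen the taper. Integration by parts shows that the limit exists and agrees with that obtained from a Gaussian convergence factor. Apart from an overall phase, the field is
\begin{equation}
F=-iw\int_0^\infty x\,\mathcal{B}(wyx)\,e^{iwT(x)}\,dx,\qquad \mathcal{B}(\zeta)=e^{i\zeta}J_0(\zeta),
\label{eq:F}
\end{equation}
with the complex Fermat potential
\begin{equation}
T(x)=\frac{(x-y)^2}{2}-\ln x-\sum_j\frac{a_jx^{1-h_j}}{h_j-1}.
\label{eq:T}
\end{equation}
This has the form of the standard thin-lens diffraction integral \cite{SEF, nakamura}. We have shown that it is the limit of the exact Maxwell field for any strength of absorption and any passive core. In the thin-lens formalism a source at finite distance leads to the same integral with the usual rescaling of $\theta_E$.

\section{Lensing by a Strongly Absorbing Medium: The Complex Image}
\label{sec:strong}

The stationary points of $T$ solve the lens equation
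\begin{equation}
y=x-\frac1x+\sum_ja_jx^{-h_j}.
\label{eq:lens}
\end{equation}
It has no positive root when the halo absorbs, and for irrational $h_j$ it can have infinitely many roots on the Riemann surface of $\ln x$. We write $x=\rho e^{i\phi}$ and introduce two angles,
\begin{equation}
\phi_1=\min\left\{\frac\pi2,\ \min_j\frac{\pi-\delta_j}{h_j-1}\right\},\qquad
\phi_*=\max_j\frac{\pi-\delta_j}{h_j+1}.
\end{equation}
We will work in the sector $0<\phi<\phi_1$ and assume that
\begin{equation}
\phi_*<\phi_1.
\label{eq:cond}
\end{equation}
For a single power-law this condition always holds. It also holds for components with a common loss angle whose indices differ by less than two. A further example is cold plasma with $h=2$, $\delta=0$, mixed in any proportion with purely absorbing dust with $1<h<5/2$, $\delta=\pi/2$.

\subsection{Position of the Image}

The imaginary part of the Fermat potential is
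\begin{equation}
v(\rho,\phi)=\frac{\rho^2}{2}\sin2\phi-y\rho\sin\phi-\phi+\sum_j\frac{|a_j|\rho^{1-h_j}}{h_j-1}\sin[\delta_j+(h_j-1)\phi].
\label{eq:v}
\end{equation}
The gravitational term is independent of $\rho$, and the source term is linear in $\rho$. All of the sines are positive in the sector, so
\begin{equation}
v_{\rho\rho}=\sin2\phi+\sum_jh_j|a_j|\rho^{-h_j-1}\sin[\delta_j+(h_j-1)\phi]>\sin2\phi>0.
\label{eq:convex}
\end{equation}
Moreover $v\to\infty$ as $\rho\to0$ and as $\rho\to\infty$. For each $\phi$ there is therefore a unique minimizer $\rho(\phi)$, which varies smoothly. We call the minimum value $m(\phi)$.

The function $v$ is harmonic in the variables $s=\ln\rho$ and $\phi$. At the minimizer $v_s=0$ and $v_{ss}=\rho^2v_{\rho\rho}>0$, which gives
\begin{equation}
m''=v_{\phi\phi}-\frac{v_{s\phi}^2}{v_{ss}}=-v_{ss}-\frac{v_{s\phi}^2}{v_{ss}}<0.
\label{eq:concave}
\end{equation}
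Now define
\begin{equation}
\mathcal{G}=xT'(x)=x^2-yx-1+\sum_ja_jx^{1-h_j},
\end{equation}
so that $v_s=\im\mathcal{G}$ and $v_\phi=\re\mathcal{G}$. On the curve of minimizers $\mathcal{G}$ is real and equal to $m'(\phi)$. The roots of eq.~\ref{eq:lens} in the sector thus correspond exactly to the zeros of $m'$. By eq.~\ref{eq:concave} there is at most one.

To show that there is one, we find the sign of $m'$ at two angles. The minimizer satisfies
\begin{equation}
\rho\sin2\phi-y\sin\phi=\sum_j|a_j|\rho^{-h_j}\sin[\delta_j+(h_j-1)\phi].
\end{equation}
If $\rho(\phi)$ stayed bounded along a sequence $\phi\to0$, the left side would tend to zero. The right side would not, because some $\delta_j$ is positive. Hence $\rho(\phi)\to\infty$ and $m'=\mathcal{G}\to+\infty$ as $\phi\to0$. Next, at any point of the sector,
\begin{equation}
\im\frac{\mathcal{G}}{x^2}=\frac{y\sin\phi}{\rho}+\frac{\sin2\phi}{\rho^2}-\sum_j|a_j|\rho^{-h_j-1}\sin[\delta_j+(h_j+1)\phi].
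\label{eq:sign}
\end{equation}
At $\phi=\phi_*$, eq.~\ref{eq:cond} gives $\pi\le\delta_j+(h_j+1)\phi_*<2\pi$ for every $j$, so eq.~\ref{eq:sign} is positive. For real $\mathcal{G}$ its left side equals $-\mathcal{G}\rho^{-2}\sin2\phi$. Therefore $m'(\phi_*)<0$.

\emph{For every $y\ge0$ the lens equation has exactly one root $x_0=\rho_0e^{i\phi_0}$ in the sector $0<\phi<\phi_1$, and $\phi_0<\phi_*$.} The root is simple, since $\im[x_0^2T''(x_0)]=\rho_0^2v_{\rho\rho}>0$. It is the maximum of $m$, so the optical depth of this image obeys the variational principle
\begin{equation}
\tau\equiv2w\im T(x_0)=2w\max_{0<\phi<\phi_1}\ \min_{\rho>0}\ \im T(\rho e^{i\phi}).
\label{eq:minimax}
\end{equation}
Dropping the halo terms in eq.~\ref{eq:v} gives $m\ge-(y^2/4)\tan\phi-\phi$, and this bound tends to zero with $\phi$. As $m$ increases strictly up to $\phi_0$, we have $\tau>0$.

\subsection{Brightness of the Image}

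We need two properties of $\mathcal{B}$ \cite{dlmf}. Poisson's integral gives $|\mathcal{B}|\le1$ in the upper half-plane. In any closed sector that avoids the real axis, $\mathcal{B}$ has no zeros and
\begin{equation}
\mathcal{B}(\zeta)=e^{i\pi/4}(2\pi\zeta)^{-1/2}[1+O(1/\zeta)],\qquad \im\zeta>0,\ \zeta\to\infty.
\label{eq:Basym}
\end{equation}
In such a sector $|\mathcal{B}(\zeta)|$ is therefore bounded above and below by multiples of $(1+|\zeta|)^{-1/2}$.

We rotate the contour in eq.~\ref{eq:F} onto the line $x=x_0t$, $t>0$. The integrand is bounded near the origin for $0\le\phi\le\phi_0$. The large arc gives no contribution, by the first term of eq.~\ref{eq:v} together with the Gaussian convergence factor, which can be removed after the rotation. For every $w>0$ we then have the exact expression
\begin{equation}
F=-iwx_0^2\,\mathcal{B}(wyx_0)\,e^{iwT(x_0)}\int_0^\infty\beta(t)\,e^{i\Lambda f(t)}\,dt,
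\label{eq:rotated}
\end{equation}
where
\begin{equation}
\Lambda=w\rho_0^2,\qquad f(t)=\frac{T(x_0t)-T(x_0)}{\rho_0^2},\qquad \beta(t)=t\,\frac{\mathcal{B}(wyx_0t)}{\mathcal{B}(wyx_0)}.
\end{equation}
Here $f(1)=f'(1)=0$ and $\beta(1)=1$. The convexity in eq.~\ref{eq:convex} gives a bound on the whole contour,
\begin{equation}
\im f(t)\ge\tfrac12(t-1)^2\sin2\phi_0,\qquad t>0.
\label{eq:gauss}
\end{equation}
It is this bound that prevents any other root from competing with $x_0$.

Let $\mathcal{K}$ be a number such that
\begin{equation}
\frac{1}{\sin2\phi_0}\le\mathcal{K},\qquad \frac{1}{\rho_0^2}\left(1+\sum_j|a_j|\rho_0^{1-h_j}\right)\le\mathcal{K}.
\label{eq:K}
\end{equation}
The constants in the following estimates depend only on $\mathcal{K}$ and the $h_j$. From
\begin{equation}
f''(t)=e^{2i\phi_0}+\frac{1}{\rho_0^2}\left(\frac1{t^2}-\sum_jh_ja_jx_0^{1-h_j}t^{-h_j-1}\right)
\end{equation}
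the derivatives of $f$ are bounded near $t=1$, and $|f''(1)|\ge1/\mathcal{K}$. The two-sided bound on $\mathcal{B}$ gives $\beta(t)=O(1+t)$ for all $t>0$. It also bounds $\beta$ on a complex disk about $t=1$, and hence bounds its derivatives there. These estimates are uniform in $wy\ge0$.

Put $\xi=t-1$. By eq.~\ref{eq:gauss} the region $|\xi|>\Lambda^{-2/5}$ contributes less than any power of $1/\Lambda$. In the remaining region Taylor's theorem gives
\begin{equation}
\beta e^{i\Lambda f}=e^{i\Lambda f''(1)\xi^2/2}\left[1+\beta'(1)\xi+\frac{i\Lambda f'''(1)}{6}\xi^3+O(\xi^2+\Lambda\xi^4+\Lambda^2\xi^6)\right].
\end{equation}
The odd terms integrate to zero and the remainder integrates to $O(\Lambda^{-3/2})$. This proves our main result. \emph{For every halo that satisfies eq.~\ref{eq:cond} and every $y\ge0$,}
\begin{equation}
F=-ix_0^2\left[\frac{2\pi iw}{x_0^2T''(x_0)}\right]^{1/2}\mathcal{B}(wyx_0)\,e^{iwT(x_0)}\left[1+O\!\left(\frac{1}{w\rho_0^2}\right)\right]
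\label{eq:main}
\end{equation}
\emph{as $w\rho_0^2\to\infty$, with the principal square root and an error constant that depends only on $\mathcal{K}$ and the $h_j$.}

The error is relative, so the formula remains accurate however faint the image is. It is uniform on compact sets of absorbing halos and source positions, including perfect alignment. The total magnification is
\begin{equation}
|F|^2=2\pi w\left|\frac{x_0^2}{T''(x_0)}\right||\mathcal{B}(wyx_0)|^2e^{-\tau}\left[1+O\!\left(\frac{1}{w\rho_0^2}\right)\right].
\label{eq:mag}
\end{equation}
Away from the axis, where $wy\rho_0\gg1$, eq.~\ref{eq:Basym} reduces this to
\begin{equation}
|F|^2\simeq\left|\frac{x_0}{y\,T''(x_0)}\right|e^{-\tau}.
\label{eq:lightcurve}
\end{equation}

This single term replaces the sum over real images in the light curves of \cite{rogers}. Since $T''(x_0)$ never vanishes, the image position and optical depth are analytic functions of $y$, and the fold caustics of the transparent lens are gone. Since $x_0$ exists for every $y$, there is also no exclusion region of the kind produced by diverging plasma lenses \cite{er, rogers}. Differentiating at the stationary point gives
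\begin{equation}
\frac{d\tau}{dy}=-2w\im x_0<0,
\end{equation}
so the extinction is greatest at alignment and decreases steadily away from it.

\section{Optical Depth of the Schwarzschild-Drude Lens}
\label{sec:depth}

From here on we consider a single power-law and write $a=a_\mathcal{R}-i\epsilon$ with $\epsilon>0$. For the Drude medium $\epsilon=a_\mathcal{R}\,\omega_d/\omega$. The real-ray theory solves eq.~\ref{eq:lens} with $a$ replaced by $a_\mathcal{R}$, and assigns to an image at distance $x$ from the lens the optical depth
\begin{equation}
\tau_{\rm ray}(x)=\frac{2w\epsilon}{h-1}\,x^{1-h}.
\label{eq:tauray}
\end{equation}
With eq.~\ref{eq:aDrude}, this is the expression derived in \cite{rogers}.

The complex lens equation can be written as
\begin{equation}
\Pi(x)\equiv x^{h+1}\left(1-\frac yx-\frac1{x^2}\right)=-a.
\end{equation}
For $0<\phi<\pi/(h+1)$ the bracket has a positive imaginary part. The arguments of the two factors then each lie in $(0,\pi)$, and at a root their sum must be $\pi-\delta$. This forces $\phi<\phi_*$. Hence $x_0$ is the only root with $0<\arg x<\pi/(h+1)$, a sector that does not depend on the material.

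\subsection{Comparison with Real Rays}

Let us increase $\epsilon$ with $a_\mathcal{R}$ and $y$ fixed. Because $T$ is stationary at $x_0$,
\begin{equation}
\frac{\partial\tau}{\partial\epsilon}=\frac{2w}{h-1}\,\rho_0^{1-h}\cos[(h-1)\phi_0].
\label{eq:dtau}
\end{equation}
The image moves according to $\partial_\epsilon\ln x_0=i/[x_0\Pi'(x_0)]$. From the identity $x\Pi'=h\Pi+x^{h+1}+x^{h-1}$ we obtain
\begin{equation}
\frac{\partial\ln\rho_0}{\partial\epsilon}=\frac{h\epsilon+\rho_0^{h+1}\sin[(h+1)\phi_0]+\rho_0^{h-1}\sin[(h-1)\phi_0]}{|x_0\Pi'(x_0)|^2}>0.
\label{eq:outward}
\end{equation}
Absorption thus pushes the image outward, into thinner material.

Suppose that the transparent lens has real images, and let $x_1$ be the largest positive root of $\Pi=-a_\mathcal{R}$. Images on the far side of the lens solve eq.~\ref{eq:lens} with $-y$ in place of $y$, so no real image lies beyond $x_1$. Near this root $\Pi+a_\mathcal{R}\simeq c\,(x-x_1)^n$ with $c>0$ and $n\ge1$. For small $\epsilon$ there is consequently a root $x\simeq x_1+(i\epsilon/c)^{1/n}$ with a small positive argument, and it must be $x_0$. Thus $x_0\to x_1$ and $\tau\to0$ as $\epsilon\to0$. Eq.~\ref{eq:outward} gives $\rho_0>x_1$, and integrating eq.~\ref{eq:dtau} yields
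\begin{equation}
\tau<\tau_{\rm ray}(x_1)\qquad\text{for every }\epsilon>0.
\label{eq:less}
\end{equation}
\emph{The true optical depth is strictly smaller than that of every real ray.} At fixed $a$ both sides are proportional to $w$. Away from its own caustics, the real-ray theory therefore underestimates the flux by a factor that is exponentially large in $w$.

\subsection{Dense Halos}

We define
\begin{equation}
X=|a|^{1/(h+1)}e^{i\phi_*},\qquad \phi_*=\frac{\pi-\delta}{h+1},
\end{equation}
so that $X^{h+1}=-a$. We can bound the minimum in eq.~\ref{eq:minimax} by choosing $\rho=|X|$ and dropping the two non-positive terms in eq.~\ref{eq:v},
\begin{equation}
m(\phi)<|X|^2\left[\frac{\sin2\phi}{2}+\frac{\sin[\delta+(h-1)\phi]}{h-1}\right].
\end{equation}
The bracket is concave in the sector and stationary at $\phi_*$. \emph{For every density, loss angle and source position,}
\begin{equation}
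\tau<w\,\frac{h+1}{h-1}\,|a|^{2/(h+1)}\sin\frac{2(\pi-\delta)}{h+1}.
\label{eq:bound}
\end{equation}

This bound is asymptotically attained. With $x=Xt$ the lens equation becomes $t^2-t^{1-h}=yt/X+1/X^2$. For large $|a|$ and bounded $y$ it has the root $t=1+y/[(h+1)X]+O(X^{-2})$. This root lies in the sector $0<\phi<\phi_1$, so it gives $x_0$. Substituting into eq.~\ref{eq:T},
\begin{equation}
T(x_0)=\frac{h+1}{2(h-1)}X^2-yX-\ln X+\frac{h\,y^2}{2(h+1)}+O(1/X),
\end{equation}
and therefore
\begin{equation}
\frac\tau w=\frac{h+1}{h-1}|X|^2\sin2\phi_*-2y|X|\sin\phi_*-2\phi_*+O(1/|X|).
\label{eq:dense}
\end{equation}
In this limit the number $\mathcal{K}$ in eq.~\ref{eq:K} stays bounded and $w\rho_0^2\to\infty$. Eq.~\ref{eq:mag} then holds at any fixed $w$, with $T''(x_0)\to h+1$, even when the wavelength exceeds the gravitational radius.

The amplitude $|a|$ is proportional to the density of the halo, so the optical depth grows as the density to the power $2/(h+1)$. The Beer-Lambert law along a fixed ray is linear in $\epsilon$. Its ratio to the true optical depth increases without limit as $\epsilon\to\infty$ at fixed $a_\mathcal{R}$.

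The case $h=3$, $y=0$ can be solved in closed form. The lens equation is $x^4-x^2+a=0$, and with the principal root $\Delta=\sqrt{1-4a}$ we find $x_0^2=(1+\Delta)/2$. Then
\begin{equation}
\tau=w\left[\im\Delta-\arg(1+\Delta)\right],\qquad |F|^2\simeq\pi w\,\frac{|1+\Delta|^2}{4|\Delta|}\,e^{-\tau}.
\label{eq:example}
\end{equation}
For a pure absorber, $a_\mathcal{R}=0$, the real ray lies on the Einstein ring and has $\tau_{\rm ray}=w\epsilon$. In contrast, eq.~\ref{eq:example} gives $\tau/w=\sqrt{2\epsilon}-\pi/4+o(1)$ at large $\epsilon$. For instance, $\epsilon=3.12$ has $\Delta=(13+12i)/5$, so that $\tau\approx1.81\,w$ while $\tau_{\rm ray}=3.12\,w$.

\subsection{Brightening by Absorption}

The sign of eq.~\ref{eq:dtau} is set by $(h-1)\phi_0$. For $h\le3$ we have
\begin{equation}
(h-1)\phi_0<\frac{h-1}{h+1}\,\pi\le\frac\pi2,
\end{equation}
so added loss always increases the optical depth. For $h>3$, choose a loss angle with
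\begin{equation}
0<\delta<\frac{\pi(h-3)}{2(h-1)}.
\end{equation}
Then $\pi/2<(h-1)\phi_*<\pi$. Since $\phi_0\to\phi_*$ in a dense halo, eq.~\ref{eq:dtau} is negative for sufficiently large $|a|$.

\emph{At fixed refraction $a_\mathcal{R}$, there are configurations in which added absorption lowers the optical depth if and only if $h>3$.} By eq.~\ref{eq:mag} the source then becomes brighter at large $w$. In the configurations just constructed the source lies in the exclusion region of the transparent lens, where the real-ray theory predicts no light at all. The effect is reminiscent of loss-induced transmission in coupled waveguides \cite{guo}.

\section{The Limit of Weak Absorption: Real Rays}
\label{sec:weak}

When $\epsilon$ shrinks as $w$ grows, the angle $\phi_0$ can approach zero and several images become comparable. We treat this regime separately. Fix $a_\mathcal{R}>0$ and a source position $y>0$ that does not lie on a caustic of the transparent lens. We write
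\begin{equation}
T=T_\mathcal{R}+i\epsilon U,\qquad U=\frac{x^{1-h}}{h-1}.
\end{equation}
Splitting $J_0$ into Hankel functions turns eq.~\ref{eq:F} into two integrals, whose phases are $T$ with $y$ and with $-y$. Their amplitudes are analytic in the right half-plane and bounded by powers of $|x|$.

In each integral we move the contour to $x=\rho e^{i\eta\nu(\rho)}$. Here $\nu$ is smooth, has the sign of $T_\mathcal{R}'$, has simple zeros at the real images, and equals one for small and large $\rho$. On compact intervals
\begin{equation}
\im T_\mathcal{R}=\eta\rho\,\nu\,T_\mathcal{R}'+O(\eta^2\nu^2),
\end{equation}
and at the two ends the terms $x^{1-h}$ and $x^2$ make $\im T_\mathcal{R}$ large and positive. For small fixed $\eta$ it is thus positive except at the images. The absorption adds $\epsilon\re U\ge0$. Only neighbourhoods of the real images contribute, apart from an exponentially small remainder.

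For small $\epsilon$ each of these simple stationary points moves analytically, and we may move the contour with it. Let $T_k$ be its complex stationary value. The saddle point method then gives constants $\epsilon_0,c>0$ such that, uniformly for $0\le\epsilon\le\epsilon_0$,
\begin{equation}
F=\sum_k|\mu_k|^{1/2}e^{iwT_k-i\pi n_k/2}\left[1+O(\epsilon)+O(1/w)\right]+O(e^{-cw}).
\label{eq:weak}
\end{equation}
The $\mu_k$ and $n_k$ are the magnifications and Morse indices of the transparent lens.

The value $T_k$ is a power series in $i\epsilon$ with real coefficients. Its derivative with respect to $i\epsilon$ is $U$ evaluated at the image, and the image moves at the rate $-U'/T''$. Differentiating twice more gives
\begin{equation}
T_k=T_\mathcal{R}+i\epsilon U+\frac{\epsilon^2U'^2}{2T_\mathcal{R}''}-\frac{i\epsilon^3U'^2\left(3U''T_\mathcal{R}''-U'T_\mathcal{R}'''\right)}{6\,(T_\mathcal{R}'')^3}+O(\epsilon^4),
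\end{equation}
with the right side evaluated at the real image. The term of first order is eq.~\ref{eq:tauray}, and the term of second order changes only the phase. For $w\epsilon^3\to0$, each image therefore has the flux $|\mu_k|e^{-\tau_{\rm ray}}$. Averaging over the interference fringes reproduces the light curves of \cite{rogers}.

This condition cannot be relaxed. For the outermost image $T_\mathcal{R}''>0$, and the identity $xT_\mathcal{R}'''=h+1+(h-1)x^{-2}-(h+1)T_\mathcal{R}''$ gives
\begin{equation}
\tau_{\rm ray}-\tau=\frac{w\epsilon^3}{3}\,\frac{(2h-1)T_\mathcal{R}''+h+1+(h-1)x_1^{-2}}{x_1^{3h+1}\,(T_\mathcal{R}'')^3}+O(w\epsilon^5).
\label{eq:cubic}
\end{equation}
The coefficient is strictly positive. \emph{The real-ray flux of the outermost image is asymptotically correct if and only if $w\epsilon^3\to0$, that is, $\tau_{\rm ray}\ll w^{2/3}$.} As a check, eq.~\ref{eq:cubic} with $h=3$, $x_1=1$ and $T_\mathcal{R}''=2$ gives $2w\epsilon^3/3$, which agrees with the expansion of eq.~\ref{eq:example} for a pure absorber.

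\section{Discussion}
\label{sec:disc}

The dominant image has the complex angular momentum $\ell_Ex_0$. Such angular momenta were raised in \cite{rogers} as a possibility for anisotropic media. Our results show that they are already required by an isotropic, spherically symmetric absorber. The side of a beam that is closer to the lens is absorbed more strongly, so the surviving wave is displaced outward. A calculation that keeps the ray fixed misses this displacement, which is the origin of eq.~\ref{eq:less}.

The size of the correction depends on the lens. For a stellar mass at radio frequencies $w$ is very large, and away from caustics the source is extinguished long before $\tau$ reaches $w^{2/3}$. In that case eq.~\ref{eq:weak} justifies the use of real rays. The correction is more relevant when $w$ is moderate. A Jupiter mass at $100$ MHz has $w\approx12$, so that $w^{2/3}\approx5$. When $w\rho_0^2$ is not large, the absolutely convergent integral in eq.~\ref{eq:rotated} can be used directly.

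Our results have several limitations. We take the observer to infinity before taking $w$ or $|a|$ large, so rays that loop around the photon sphere carry a vanishing share of the flux and are not described. The halo is a smooth sum of power-laws outside its core. Clumps or sharp edges could diffract more light than a very faint complex image, and we have neglected emission by the halo itself. We have not given a formula that is uniform as the loss tends to zero on a caustic. Finally, we used eq.~\ref{eq:cond} only to prove that the image exists. When it fails, eq.~\ref{eq:main} still holds for any root that is found in the sector, but we have not classified the halos that have no such root.

\section{Conclusions}
\label{sec:conc}

We have solved the distant-observer lensing problem for a Schwarzschild mass in an absorbing power-law halo without assuming that the absorption is weak. Maxwell's equations reduce to a diffraction integral that is independent of the passive core. One complex image, the unique root of the lens equation in an explicit sector, determines this integral at high frequency or high density. The resulting light curve has neither caustics nor an exclusion region.

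The optical depth of this image lies below that of every real ray, and it obeys a sharp bound proportional to the $2/(h+1)$ power of the density. It can decrease with added absorption precisely when $h>3$. Away from caustics, the earlier real-ray light curves are the limit $\tau\ll(M\omega)^{2/3}$ of our solution. The transmission condition $h>1$ holds for the full Maxwell equations, and becomes $h+h_d/2>1$ when the collision frequency falls with radius.

\end{document}
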